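\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{times}
\usepackage{cite}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\begin{document}
\begin{titlepage}

\title{Overlap functions with an unknown phase: sharp bound on
$\sigma_{el}(s)/\sigma_{tot}(s)$ and a criterion for the black ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive sufficient conditions for the reflective scattering mode and for
the black ring which retain the real part of the amplitude and require no
model of its phase or of its impact parameter profile. For a crossing--even
amplitude whose imaginary part grows with energy at each impact parameter,
they contain three measurable numbers: $X=\sigma_{el}/\sigma_{tot}$, $\rho$
and the first moment $D$ of $d\sigma/dt$. A sharp upper bound on $X$ is
obtained for the absorptive mode. If $D$ is that of an exponential cone and
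$\rho=0.1$, the value $X=0.37$ forces reflection. In the limit $X\to1$,
$\rho\to0$ the ring must appear when $\rho D$ stays below
$11.48\ldots$, and this constant is the best possible.
\end{abstract}
\end{titlepage}
\setcounter{page}{2}

\section*{Introduction}
This paper asks when the growth of $X(s)\equiv\sigma_{el}(s)/\sigma_{tot}(s)$
proves that the black disk limit is exceeded and that inelastic collisions
concentrate in a ring. Troshin and Tyurin \cite{tt22} connected these three
phenomena qualitatively for a pure imaginary amplitude. We replace this
connection by inequalities between observables, valid for a complex amplitude.

The ratio $X$ is close to $0.18$ at the CERN ISR \cite{amaldi}. Its rise at
the $S\bar ppS$ was attributed to the interaction region becoming blacker,
edgier and larger (BEL effect) \cite{henzi}. At $\sqrt s=13$ TeV the ratio is
$0.28$ \cite{totx}, and impact parameter analyses find a small excess over the
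black disk limit \cite{alkin} and a shallow central minimum of the inelastic
overlap function \cite{bron,levy}. In \cite{tt22} the continuing rise of $X$ is
ascribed to the reflective scattering mode (REL effect).

We neglect spin and write the amplitude in the impact parameter
representation as $f(s,b)=r+ia$, with $S=1+2if$. The overlap functions are
\begin{equation}\label{over}
h_{tot}=a,\qquad h_{el}=a^2+r^2,\qquad
h_{inel}=a-a^2-r^2=\frac{1-|S|^2}{4}\geq0,
\end{equation}
so that $0\leq a\leq1$ and $|r|\leq1/2$. The cross--sections are
\begin{equation}
\sigma_i=8\pi\av{h_i},\qquad \av{g}\equiv\int_0^\infty g(b)\,b\,db .
\end{equation}
Scattering is called absorptive if $a\leq1/2$ for all $b$, and reflective
otherwise. A ring is present if $h_{inel}$ is larger at some $b>0$ than at
$b=0$.

Two criteria in terms of $X$ are in use. The inequality $X>1/2$ implies
reflection for any profile, provided that $r=0$. The inequality $X>1/4$
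implies a ring if the amplitude is exponential in $t$ and has a constant phase
(see \cite{bron}). However, $d\sigma/dt$ does not fix the $t$--dependence of the
phase, and different phases lead to very different profiles \cite{kl,tot8}. The
integrals $I(s)$ and $E(s)$ proposed in \cite{tt22} are proportional to the
energy derivatives of $h_{inel}(s,0)$ and $h_{el}(s,0)$, so they depend on this
phase too. Moreover, Petrov and Samokhin \cite{ps} showed that the real part
can keep $h_{inel}$ central even when $a(s,0)>1/2$. Arguments for neglecting
the real part have recently been given in \cite{tt26}; they rely on the
reconstructed profile. The recent scale--free tests of \cite{li} concern
opacities of a prescribed shape.

In addition to $X$ we use two dimensionless quantities,
\begin{equation}\label{D}
D\equiv\frac1\pi\int_0^\infty |t|\,\frac{d\sigma}{dt}\,d|t|
=8\av{a'^2+r'^2},\qquad
\bar\rho\equiv\frac{\av{|r|}}{\av a},
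\end{equation}
where $d\sigma/dt$ is the hadronic cross--section and the prime denotes
$\partial/\partial b$. The second form of $D$ is the Parseval identity. Thus $D$
is measurable without the phase. It is unchanged by a rescaling of $b$ and
quantifies the ``edgier'' component of the evolution. We take $f$ to be
continuous, with finite $\sigma_{tot}$, $D$ and $\bar\rho$. Then $f$ is locally
absolutely continuous at $b>0$ and vanishes at $b\to\infty$.

{\it We find the largest ratio $X_*(D,\bar\rho)$ allowed in the absorptive mode,
Eq.~(\ref{main}), and show that a large enough excess over it forces a ring
whatever the phase, Eqs.~(\ref{black})--(\ref{crit}).} The first bound is
attained for vanishing and for sufficiently small $\bar\rho$. The second is
optimal both at $\bar\rho=0$ and at $X\to1$. They belong to the same family as
the variational unitarity bounds of \cite{mm,sr,eb}, which constrain the
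absorptive part of the amplitude.

Analyticity in energy enters these results only through the identification of
$\bar\rho$ with the measured forward ratio $\rho=\av r/\av a$. For this we
assume that the amplitude is crossing--even, that it obeys a dispersion
relation at fixed $b$, and that $a(s,b)$ does not decrease with energy. The
last property is common to the opposing scenarios of \cite{tt22} and \cite{ps}.

\section{Onset of the reflective scattering mode}

We begin with the real part. When the subtraction, pole and kinematic terms
suppressed by $1/s$ are omitted, the dispersion relation reads
\begin{equation}\label{dr}
r(s,b)=\frac{2s}{\pi}\,\mathrm{P}\!\!\int_0^\infty
\frac{a(\tilde s,b)\,d\tilde s}{\tilde s^2-s^2}
=\frac1\pi\int_0^\infty\frac{a(se^{y},b)-a(se^{-y},b)}{\sinh y}\,dy .
\end{equation}
Its local approximation is the derivative relation \cite{bks}, applied at fixed
$b$ in \cite{tt18}. If $a$ is nondecreasing in energy, Eq.~(\ref{dr}) gives
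$r\geq0$ for every $b$, and therefore
\begin{equation}\label{rho}
\bar\rho=\rho .
\end{equation}
Growth in a window $s/K\leq\tilde s\leq Ks$ is sufficient in practice. The
negative part of $r$ is then at most
$\pi^{-1}\int_{\ln K}^\infty a(se^{-y},b)\,dy/\sinh y$, and integration over $b$
gives
\begin{equation}
0\leq\bar\rho-\rho\leq\frac2\pi\,\frac{\sigma_{max}}{\sigma_{tot}(s)}
\ln\frac{K+1}{K-1},
\end{equation}
where $\sigma_{max}$ is the largest value of $8\pi\av a$ below the
window\footnote{A crossing--odd contribution $r_{odd}$ to the real part
increases this bound by at most $2\av{|r_{odd}|}/\av a$.}.

These assumptions impose no restriction at a fixed energy other than $r\geq0$.
Indeed, take any unitary profile with $r\geq0$ and write it in the $U$--matrix
form $S=(1-u)/(1+u)$. Then $u=|u|e^{-i\theta}$ with $0\leq\theta(b)\leq\pi/2$.
Continue it to other energies by
\begin{equation}\label{cont}
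u(\tilde s,b)=|u(s,b)|\,(-i\tilde s/s)^{2\theta(b)/\pi},
\end{equation}
keeping $S$ constant where $S=\pm1$. The resulting $S$ is crossing symmetric,
analytic and bounded by unity in the upper half--plane, so Eq.~(\ref{dr})
holds. Also, $\mbox{Re}\,S=-\sinh z/(\cosh z+\cos\theta)$ decreases with
$z=\ln|u|$, so $a$ is nondecreasing in energy. It is therefore enough to test
the sharpness of our bounds on unitary profiles with $r\geq0$.

The bound on $X$ involves a cylinder function of order zero. For $x_1>0$ put
\[
C(x)=J_1(x_1)Y_0(x)-Y_1(x_1)J_0(x).
\]
It has a maximum at $x_1$. Let $x_2$ be its next extremum and
$\Delta=x_2^2-x_1^2$. For $x_1=0$ put $C=J_0$ and $x_2=j$, where $j=3.8317\ldots$
is the first positive zero of $J_1$. Define
\begin{equation}\label{XM}
X_M(D,\bar\rho)=\inf_{x_1\geq0}\frac1\Delta\left[
\sqrt{\left(1+\frac{\bar\rho^2\Delta}{j^2}\right)
\left(\Delta D+4M^2x_1^2x_2^2\right)}-2Mx_1^2\right]
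\end{equation}
and $X_*\equiv X_{1/2}$. We write $(z)_+=\max(z,0)$.

{\it For every unitary amplitude and every $M>0$,
\begin{equation}\label{main}
X\leq X_M(D,\bar\rho)+\frac{\av{(a^2-M^2)_+}}{\av a}.
\end{equation}
In particular, $X\leq X_*$ in the absorptive mode, and any excess of $X$ over
$X_*$ is supplied by the impact parameters where $a>1/2$.}

To prove this, we first show that a nonzero function $g(b)$ with the above
regularity and with $0\leq g\leq M$ satisfies
\begin{equation}\label{nash}
8\av{g'^2}\geq\xi^2x_2^2-(2M-\xi)^2x_1^2,\qquad \xi\equiv\av{g^2}/\av g .
\end{equation}
At $x_1=0$ this is the planar Nash inequality with the sharp constant of Carlen
and Loss \cite{cl}, whose proof also uses a Neumann eigenvalue problem. The
extension to $x_1>0$ makes the inequality sensitive to the height of the
profile.

Put $m=\xi/2$ and $v=g-m$. Since $m<\xi\leq\max g$ and $g$ vanishes at infinity,
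there is a largest $b_0>0$ with $v(b_0)=0$. The Bessel equation gives
$\int_{x_1}^{x_2}xC\,dx=0$, and $C$ is monotonic on this interval. Hence it has
exactly one zero $x_0$ there. Choose $k=x_0/b_0$, $b_{1,2}=x_{1,2}/k$ and
$\chi(b)=C(kb)$. From $(b\chi')'=-k^2b\chi$ one obtains the standard identity
\begin{equation}
b\,(v'^2-k^2v^2)=b\chi^2\left[(v/\chi)'\right]^2+\left(b\,v^2\chi'/\chi\right)' .
\end{equation}
Integrate it over $(b_1,b_0)$ and $(b_0,b_2)$. The boundary terms vanish at
$b_{1,2}$, where $\chi'=0$. They vanish at $b_0$ as well, because the zero of
$\chi$ is simple and $v^2=o(|b-b_0|)$ by the Schwarz inequality. Therefore
\begin{equation}\label{poin}
\int_{b_1}^{b_2}v^2\,b\,db\leq\av{g'^2}/k^2 .
\end{equation}
For $b>b_2$ we have $0\leq g<m$, so $v^2\leq m^2$. For $b<b_1$ we have
$v^2\leq(M-m)^2$, since $m\leq M/2$. Finally, the definition of $\xi$ means that
$\av{v^2-m^2}=0$. Adding the three regions gives
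\[
0\leq\frac12(M-m)^2b_1^2+\frac{\av{g'^2}}{k^2}-\frac12m^2b_2^2,
\]
which is Eq.~(\ref{nash}).

Now write $D=D_a+D_r$ with $D_a=8\av{a'^2}$ and $D_r=8\av{r'^2}$. Apply
Eq.~(\ref{nash}) to $g=\min(a,M)$. Using $8\av{g'^2}\leq D_a$ and completing the
square in $\xi$, we find
\begin{equation}\label{im}
\Delta\xi+2Mx_1^2\leq\sqrt{\Delta D_a+4M^2x_1^2x_2^2}.
\end{equation}
Apply it next to $|r|$, with $x_1=0$. The result is
\begin{equation}\label{re}
X_r\equiv\av{r^2}/\av a\leq\bar\rho\sqrt{D_r}/j .
\end{equation}
Multiply Eq.~(\ref{re}) by $\Delta$ and add it to Eq.~(\ref{im}). The right--hand
side of the sum is the scalar product of the vectors
\begin{equation}\label{vec}
\left(1,\ \bar\rho\sqrt\Delta/j\right)\quad\mbox{and}\quad
\left(\sqrt{\Delta D_a+4M^2x_1^2x_2^2},\ \sqrt{\Delta D_r}\right).
\end{equation}
The Schwarz inequality gives $\xi+X_r\leq X_M$. Since
$a^2=g^2+(a^2-M^2)_+$ and $\av{g^2}=\xi\av g\leq\xi\av a$, Eq.~(\ref{main})
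follows.

The bound $X\leq X_*$ is attained. Rescale $C$ so that $C(x_1)-C(x_2)=1/2$, put
$m=-C(x_2)$ and $x=kb$ with any $k>0$, and take
\begin{equation}\label{ext}
a=\begin{cases}1/2,&x\leq x_1,\\ m+C(x),&x_1\leq x\leq x_2,\\ 0,&x\geq x_2,\end{cases}
\qquad
r=\begin{cases}m_r\left[1-\dfrac{J_0(x)}{J_0(j)}\right],&x\leq j,\\[1ex]
0,&x\geq j,\end{cases}
\end{equation}
where $m_r=\rho\,(m\Delta+x_1^2/2)/j^2$. The Bessel equation gives
\[
\int_{x_1}^{x_2}xC^2dx=\int_{x_1}^{x_2}x\left(\frac{dC}{dx}\right)^2dx
=\frac12\left[m^2x_2^2-(1/2-m)^2x_1^2\right].
\]
It follows that $\av{a^2}=2m\av a$ and that Eq.~(\ref{im}) is an equality. In the
same way $\av{r^2}=2m_r\av r$ and $D_r=4m_r^2j^2$, so Eq.~(\ref{re}) is an
equality. The choice of $m_r$ ensures $\av r=\rho\av a$ and also makes the vectors
(\ref{vec}) parallel. Thus $X=X_*$. The profile is unitary for $\rho=0$. For
$x_1>0$ the Sturm separation theorem gives $x_2>j$, so $a$ is bounded away from
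zero on the support of $r$, and unitarity holds for all sufficiently small
$\rho>0$ too.

At $\rho=0$ these profiles cover all $D\geq1.21$; some of them are listed in
Table~1. Smaller values of $D$ are covered by lowering the height of the profile
with $x_1=0$. The table shows how far $X$ can rise through the ``edgier''
component alone when the center is already black.

\begin{table}[hbt]
\begin{center}
\begin{tabular}{ccccc}
\hline
$x_1$&$x_2$&$D$&$X_*$&$D/X_*^2$\\
\hline
0&3.832&1.21&0.287&14.7\\
1&4.356&1.87&0.348&15.5\\
1.3&4.608&2.11&0.363&16.0\\
2.197&5.430&2.84&0.395&18.2\\
3.832&7.016&4.15&0.427&22.8\\
\hline
\end{tabular}
\end{center}
\caption{\small Boundary of the absorptive mode at $\rho=0$, from tabulated
Bessel functions. Here $X_*=2m$ and $D=X_*^2x_2^2-(1-X_*)^2x_1^2$.}
\end{table}

An exponential cone has $D=16X^2/(1+\rho^2)$. Suppose only that $D$ does not
exceed this value and that $\bar\rho=\rho=0.1$. With $x_1=1.3$, the condition
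$X\leq X_*$ implies $68.2X^2+66.1X-33.5\leq0$, which fails for $X\geq0.37$. Since
the bound is homogeneous in $X$, $\sqrt D$ and $M$, we obtain
\begin{equation}\label{num}
\max_b a(s,b)>X/0.74 .
\end{equation}
{\it For such $D$ and $\rho$ the value $X=0.37$ forces the reflective mode.} The
third row of Table~1 is an absorptive amplitude with $X=0.36$ and the first
moment of an exponential cone. Hence the threshold $1/4$ cannot be justified by
$X$, $D$ and $\rho$ alone. The test does not require a profile close to the
unitarity limit. For the real input $u=\frac32\exp(-b^2/R^2)$, which has
$a(0)=0.6$, one finds $X=1-0.6/\ln2.5=0.345$ and
$D=\frac83(\ln2.5-0.24)=1.803$, while $x_1=1$ gives $X_*<0.344$.

If $d\sigma/dt$ is known at all $t$ and its square root is integrable,
Eq.~(\ref{rho}) also encloses $a(s,0)$ directly. Normalize the amplitude as
$F=2\sqrt\pi\av{fJ_0(b\sqrt{-t})}$, so that $d\sigma/dt=|F|^2$ and
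$4\sqrt\pi f(s,0)=\int F\,d|t|$. Then
$(\mbox{Re}\,F)^2\leq c\equiv\bar\rho^2\sigma_{tot}^2/16\pi$ at every $t$. Let $t_c$
be the smallest $|t|$ at which $d\sigma/dt\leq c$. The function $\mbox{Im}\,F$ cannot
vanish at $|t|<t_c$, so it stays positive there, and
\begin{equation}\label{encl}
\int_0^{t_c}\!\sqrt{\frac{d\sigma}{dt}-c}\;d|t|
-\int_{t_c}^\infty\!\sqrt{\frac{d\sigma}{dt}}\;d|t|
\leq4\sqrt\pi\,a(s,0)\leq\int_0^\infty\!\sqrt{\frac{d\sigma}{dt}}\;d|t| .
\end{equation}
For an exponential $d\sigma/dt$ the lower bound is
$a(s,0)\geq2X(1-\rho-\rho\,\mbox{arccot}\,\rho)/(1+\rho^2)$. It reaches $1/2$ at
$X\simeq0.34$ for $\rho=0.1$ and at $X=1/4$ for $\rho\to0$. Eq.~(\ref{encl}) uses
more information than Eq.~(\ref{main}) and gives more weight to the region
beyond the dip.

\section{Black ring and approach to the unitarity limit}

In the reflective mode $S$ moves from the left half of the unit disk to $S=1$ as
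$b$ increases. A real $S$ has to pass through zero, which produces the black
ring. A complex $S$ can go around the origin, and this is the mechanism of
\cite{ps}. We show that such a detour has an observable cost: it raises
$\bar\rho$ if it is spread over a wide range of $b$, and it raises $D$ if it is
confined to a narrow one.

Let $P=4h_{inel}=1-|S|^2$ be the probability of an inelastic collision, and put
\begin{equation}
w=\max\{X-X_*,\ 2X-1-\bar\rho\},\qquad
\gamma=\int_0^\pi\sqrt{\sin\varphi}\,d\varphi=2.396\ldots,
\end{equation}
so that $2\gamma^2=11.48\ldots$

{\it Every unitary amplitude with $w>0$ satisfies
\begin{equation}\label{black}
\max_bP(s,b)\geq1-\left(\frac{\bar\rho D}{2\gamma^2w}\right)^{2/3}.
\end{equation}
If $a(s,b)$ is largest at $b=0$, then also
\begin{equation}\label{hollow}
P(s,0)\leq1-w^2,
\end{equation}
and consequently a ring is present whenever
\begin{equation}\label{crit}
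\bar\rho D<2\gamma^2w^4 .
\end{equation}}

We prove Eq.~(\ref{hollow}) first. Let $M=\max a$. From $r^2\leq|r|/2$ we get
$X\leq M+\bar\rho/2$. If $X>X_*$, then $M>1/2$ and $(a^2-1/4)_+\leq(2M-1)a$, so
Eq.~(\ref{main}) gives $X-X_*\leq2M-1$. Hence $w\leq2M-1\leq|S(s,0)|$, as required.

For Eq.~(\ref{black}), put $\eta=\min_b|S|$. We may assume $\eta>0$. Let
$\varphi(b)=|\arg S|\in[0,\pi]$ and
\[
G(b)=\frac1\gamma\int_0^{\varphi(b)}\sqrt{\sin\alpha}\,d\alpha .
\]
Since $|\mbox{Im}\,S|=|S|\sin\varphi$ and $|S'|\geq|S||\varphi'|$, we have
$\gamma\eta^{3/2}|G'|\leq|\mbox{Im}\,S|^{1/2}|S'|$. We use the Schwarz inequality as
in the usual estimate of the energy of an interface \cite{modica}:
\begin{equation}\label{sch}
\gamma^2\eta^3\av{|G'|}^2\leq\av{|\mbox{Im}\,S|}\av{|S'|^2}=\bar\rho D\av a .
\end{equation}
The function $\hat G(b)=\int_b^\infty|G'|\,d\tilde b$ is nonincreasing and
$\hat G\geq G$. Therefore
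\begin{equation}\label{sob}
\av{G^2}\leq\int_0^\infty db\,\hat G(b)\int_0^b\hat G(\tilde b)\,d\tilde b
=\frac12\left(\int_0^\infty\hat G\,db\right)^2=\frac12\av{|G'|}^2,
\end{equation}
which is the radial form of the isoperimetric inequality.

It remains to bound $\av{G^2}$ from below. We claim that at each $b$
\begin{equation}\label{pw}
G^2\geq(a^2-1/4)_+,\qquad
G^2\geq2|f|^2-a-|r|=\frac{|S|}2\left(|S|-\cos\varphi-\sin\varphi\right).
\end{equation}
For $\varphi\leq\pi/2$ neither right--hand side is positive. Otherwise write
$\varphi=\pi-\psi$ with $0\leq\psi<\pi/2$, and
\[
G=1-\frac{q(\psi)}2,\qquad q(\psi)=\frac2\gamma\int_0^\psi\sqrt{\sin\alpha}\,d\alpha .
\]
The function $q$ is convex, $q(0)=0$ and $q(\pi/2)=1$, so $q\leq2\psi/\pi$. Since
$a\leq(1+\cos\psi)/2$,
\[
a^2-\frac14\leq\frac34\cos\psi\leq\frac34\left(1-\frac{4\psi^2}{\pi^2}\right)
=\left(1-\frac\psi\pi\right)^2-\left(\frac12-\frac{2\psi}\pi\right)^2\leq G^2,
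\]
where we used $\sin(\psi/2)\geq\sqrt2\,\psi/\pi$. This proves the first inequality.

In the second one the right--hand side is at most $1-p(\psi)$, where
$p=(1-\cos\psi+\sin\psi)/2$. As $G^2\geq1-q$, it suffices to check that $q\leq p$.
For $\psi\leq\pi/4$ we have $q\leq4\psi^{3/2}/(3\gamma)\leq\psi/2\leq p$. On
$[\pi/4,\pi/2]$ the function $p$ is concave and equals $2\psi/\pi$ at both ends, so
$p\geq2\psi/\pi\geq q$. This proves Eq.~(\ref{pw}).

Integrating Eq.~(\ref{pw}) and using Eq.~(\ref{main}) with $M=1/2$, we obtain
$\av{G^2}\geq w\av a$. Eqs.~(\ref{sch}) and (\ref{sob}) now give
\begin{equation}\label{eta}
2\gamma^2\eta^3w\leq\bar\rho D,
\end{equation}
which is Eq.~(\ref{black}).

The criterion is optimal in two limits. At $\bar\rho=0$ it reduces to $X>X_*$, and
the profiles (\ref{ext}) with $\rho=0$ have $X=X_*$ and no ring. For the limit
$X\to1$, fix $0<\eta\leq1$ and a large $R$, in arbitrary units of length. Let $S=-1$
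for $b<R$. Beyond $R$, let $S$ move linearly to $-\eta$ over a distance $\sqrt R$,
follow the upper semicircle $|S|=\eta$ with $|S'|^2=\mbox{Im}\,S$, and then move
linearly from $\eta$ to $1$ over a distance $\sqrt R$. The semicircle occupies a
finite interval of $b$, on which
\[
\int\mbox{Im}\,S\,db=\int|S'|^2db=\gamma\eta^{3/2}.
\]
At $R\to\infty$ we have $X\to1$, $\rho\simeq\gamma\eta^{3/2}/R$ and
$D\simeq2R\gamma\eta^{3/2}$. Thus Eq.~(\ref{eta}) becomes an equality for every
$\eta$. For $\eta=1$ there is no inelastic scattering at all, so the constant
$2\gamma^2$ in Eq.~(\ref{crit}) cannot be increased.

Consider now the asymptotics $X\to1$, $\bar\rho=\rho\to0$, with $a$ nonincreasing in
$b$. Eq.~(\ref{hollow}) gives $h_{inel}(s,0)\to0$. {\it If
$\limsup\rho D<2\gamma^2$, the ring is present at all sufficiently high energies and
its blackness is bounded away from zero.}

Its size is constrained too. Let $b_*$ be a point where $|S|=\eta<1$. For
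$b\geq b_*$ we have $a\leq(1+\eta)/2$, so
$\av{2a^2-(1+\eta)a}\leq(1-\eta)b_*^2/2$. Together with
$\av{a^2}\geq(X-\rho/2)\av a$ this gives
\begin{equation}\label{rad}
4\pi b_*^2\geq\sigma_{tot}\,\frac{2X-1-\rho-\eta}{1-\eta}.
\end{equation}
Beyond $b_*$ the modulus $|S|$ goes from $\eta$ to $1$. By the Schwarz inequality,
\begin{equation}\label{sinel}
\sigma_{inel}D=4\pi\av{1-|S|^2}\av{|S'|^2}
\geq4\pi b_*^2\left(\int_\eta^1\sqrt{1-z^2}\,dz\right)^2 .
\end{equation}
In the limit considered, $\eta$ stays away from $1$ and $1/D>\rho/(2\gamma^2)$. Hence
\begin{equation}
\sigma_{inel}/\sigma_{tot}\geq\mbox{const}\cdot\rho
\end{equation}
with a positive constant. If $\sigma_{tot}\sim\ln^2s$ and $\rho\simeq\pi/\ln s$, the
inelastic cross--section grows at least as $\ln s$. The $U$--matrix relations
$\sigma_{inel}\sim\ln s$ and $\rho\sim\sigma_{inel}/\sigma_{tot}$
\cite{tt22,tt26,tt18} thus become model--independent lower bounds on $\sigma_{inel}$.

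As an example, take the input of \cite{tt22} with the phase required by crossing,
$u=(-is/s_0)^\lambda e^{-\mu b}$, $0<\lambda\leq1$. With $\theta=\pi\lambda/2$ and
$z=\ln|u|$ one has $2r=\sin\theta/(\cosh z+\cos\theta)$ and
$|dS/dz|=1/(\cosh z+\cos\theta)$. Integration across the edge at
$R\simeq(\lambda/\mu)\ln(s/s_0)$ gives
\begin{equation}
\rho\simeq\frac{2\theta}{\mu R},\qquad
\rho D\to\frac{8\theta\,(1-\theta\cot\theta)}{\sin^2\theta}.
\end{equation}
For $\lambda=0.1$ the limit is $0.42$. Every amplitude with the same asymptotic
observables must have $\max P>0.88$. For $\lambda=1$ the limit is
$4\pi=12.57>2\gamma^2$, and $|S|=1$ at all $b$. This amplitude is analytic, crossing
symmetric and monotonic in energy, and it saturates the unitarity limit without
any ring. Under our assumptions, saturation of unitarity alone therefore does not
imply the black ring.

Finally, the ring can be established at smaller $X$ if the rate of the energy
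evolution is known. Suppose that $0\leq\partial a/\partial\ln s\leq\kappa$.
Eq.~(\ref{dr}) and $\int_0^\infty y\,dy/\sinh y=\pi^2/4$ give $0\leq r\leq\pi\kappa/2$,
with a correction $O(1/K)$ if the rate is bounded only in a window. At the impact
parameter where $a=1/2$ we then have $|S|\leq\pi\kappa$. Hence
\begin{equation}\label{rate}
a(s,0)>\frac{1+\pi\kappa}2\quad\Longrightarrow\quad
\max_bP\geq1-\pi^2\kappa^2>P(s,0).
\end{equation}
The value $\kappa=0.025$ is the maximal rate $\lambda/4$ for a real input
$u\propto s^\lambda$ with $\lambda=0.1$. For this rate, a profile $a$ peaked at $b=0$,
and $D$ and $\rho$ as in Eq.~(\ref{num}), the ratio $X=0.40$ forces a ring with
$\max P>0.99$.

\section*{Conclusion}
The connection between a rising ratio $\sigma_{el}/\sigma_{tot}$, reflective
scattering and the black ring can be established without reconstructing the phase
of the amplitude. For a crossing--even amplitude whose imaginary part grows with
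energy and is peaked at $b=0$, it takes the form
\[
X>X_*(D,\rho)\quad\Longrightarrow\quad a(s,0)>1/2,
\]
\[
w>0,\quad\rho D<2\gamma^2w^4\quad\Longrightarrow\quad
\max_bh_{inel}(s,b)>h_{inel}(s,0).
\]
The first boundary is attained by the profiles (\ref{ext}). The second is optimal at
$\rho=0$ and at $X\to1$. We do not claim that it is optimal in between: for
$\rho=0.1$ it requires $X$ well above $1/2$, and Eq.~(\ref{rate}) is then the more
useful test. At the unitarity limit, the mechanism of \cite{ps} can remove the ring
only if $\rho D$ reaches $11.48$.

The LHC data do not yet meet these conditions. The TOTEM values at $13$ TeV,
$\sigma_{tot}=110.6$ mb, $\sigma_{el}=31.0$ mb \cite{totx}, $\rho\simeq0.1$ \cite{totrho}
and slope $B=20.4$ GeV$^{-2}$ \cite{totb}, give $X=0.28$ and, in the exponential
approximation, $D\simeq\sigma_{el}/(\pi B)=1.24$. This point lies on the allowed side of
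the boundary in Table~1. The evidence for reflection at this energy
\cite{alkin,bron,levy} therefore rests on information beyond $X$, $D$ and $\rho$. The
product $\rho D\simeq0.12$, however, is about a hundred times smaller than its critical
asymptotic value. The moment $D(s)$ can be extracted from the same data as
$\sigma_{el}(s)$. Following it together with $X(s)$ and $\rho(s)$ to higher energies
provides a test of the transition from the BEL to the REL regime in which the
$t$--dependence of the phase plays no role.

\end{document}
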